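\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,dsfont,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Two-layer V-states for all parameters]{Rotating Patches of the Two-Layer Quasi-Geostrophic Model: Bifurcation for All Parameters and a Critical Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly rotating pairs of vortex patches near two concentric discs in the two-layer quasi-geostrophic model. Hassainia and Houamed constructed such solutions under a restriction on the layer thicknesses and away from spectral collisions.

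We first remove all restrictions: two curves of $m$-fold solutions bifurcate for every $m$, every pair of radii and all values of the physical parameters. The areas of both patches are constant along these curves, except on the upper curve at one critical value of the smaller radius, where the linearized operator is not Fredholm. We then show that this exception is genuine. For every $m\geq2$ and almost all parameters, no regular branch with constant areas bifurcates there. The obstruction comes from the divergence of a formal power series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Phillips' model describes two superposed layers of a rapidly rotating fluid. Their potential vorticities $\omega_k$ and stream functions $\psi_k$ solve
\begin{equation}\label{EQ}\tag{QS2L}
\left\{\begin{array}{l}
\partial_t\omega_k+\nabla^\perp\psi_k\cdot\nabla\omega_k=0,\vspace{1mm}\\
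\omega_k=\Delta\psi_k+(-\delta)^{k-1}\lambda^2(\psi_2-\psi_1),
\end{array}\right.\qquad k\in\{1,2\},
\end{equation}
in $\mathbb R^2\simeq\mathbb C$. Here $\delta>0$ is the thickness ratio and $\lambda>0$ measures the coupling. Bounded and integrable data generate unique global weak solutions \cite{HH}. A \emph{V-state} is a solution $\omega_k(t)=\one_{e^{\ii\Omega t}D_k}$ which rotates at a constant angular velocity $\Omega$. We look for V-states close to the discs of radii $b_1,b_2$ centered at the origin, with boundaries
\begin{equation}\label{param}
z_k(\theta)=R_k(\theta)e^{\ii\theta},\qquad R_k=\sqrt{b_k^2+2r_k},\qquad r=(r_1,r_2)\in H^2(\mathbb T)^2.
\end{equation}
The area of $D_k$ equals $\pi b_k^2$ exactly when $r_k$ has zero mean. Exchanging the layers replaces $(\delta,\lambda)$ by $(1/\delta,\lambda\sqrt\delta)$, so we may assume that $b_2\le b_1$.

For the Euler equations, V-states were computed in \cite{DZ} and constructed by Burbea \cite{Bu} with the theorem of Crandall and Rabinowitz \cite{CR}. Their regularity and global continuation are studied in \cite{HMV,CCG,HMW}, and degenerate bifurcations from annuli in \cite{HM,WXZ}. We refer to \cite{DHR,HXX} for other active scalars and to \cite{Ga,Hm} for recent surveys.

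For \eqref{EQ}, numerical V-states appear in \cite{PZF}. The closest rigorous result is due to Hassainia and Houamed \cite[Theorems 1.3 and 4.1]{HH}. They found two sequences $\Omega_n^-<\Omega_n^+$ of linear angular velocities, recalled in Section \ref{sec:spec}. Assuming $\delta\ge(b_2/b_1)^2$, they obtained two $m$-fold curves from simple eigenvalues, when $b_1\ne b_2$ and $m$ is large, or when $b_2$ avoids an exceptional set. They left open the remaining values of $\delta$ and the case of spectral collisions.

To state our results, we set
\[
p_1=\frac{\delta}{1+\delta},\qquad p_2=\frac1{1+\delta},\qquad\mu=\lambda\sqrt{1+\delta},\qquad x=\mu b_1,\qquad y=\mu b_2,\qquad b=\frac{b_2}{b_1}.
\]
We call $b_2$ \emph{critical} if $\Omega_m^+$ equals the angular velocity of the unperturbed flow of the first layer on the circle $|z|=b_1$. By Proposition \ref{prop:spec}, there is exactly one critical radius $b_*\in(0,b_1)$ if
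\begin{equation}\label{cond}
p_1\,xK_1(x)+2p_2\,I_1(x)K_1(x)<1-\frac1m,
\end{equation}
and there is none otherwise. A pair of domains is \emph{exactly $m$-fold} if the rotations about the origin that preserve it are the multiples of $2\pi/m$.

\begin{thm}[Bifurcation for all parameters]\label{Thm:1}
Let $\delta,\lambda>0$, $0<b_2\le b_1$ and $m\in\mathbb N^*$. From each of the two points $(\Omega_m^\pm,0)$ there issues a continuous curve $(\Omega(s),r(s))\in\mathbb R\times H^2(\mathbb T)^2$ of V-states, which are exactly $m$-fold for $s>0$. Moreover:
\begin{enumerate}
\item Unless the sign is $+$ and $b_2$ is critical, both areas are constant along the curve. If in addition $b_1\neq b_2$, then the curve and the boundaries are real-analytic, and
\begin{equation}\label{regular}
\norm{r(s)}_{H^\ell}\le C_\ell\norm{r(s)}_{L^2}\qquad\text{for every }\ell.
\end{equation}
\item In the remaining case, the area of $D_1$ is constant along the curve.
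\end{enumerate}
\end{thm}

\begin{rem}
In a collision $\Omega_m^+=\Omega_{nm}^-$, the $nm$-fold curve is also $m$-fold. Exact symmetry guarantees that our curve is a different one. When $m=1$, we have $\Omega_1^-=0$, and the lower curve consists of translates of the two discs.
\end{rem}

\begin{rem}
Under \eqref{cond}, collisions $\Omega_m^+=\Omega_{nm}^-$ occur for infinitely many radii $b_2$; see Remark \ref{rem:inf}. They are not recorded by the exceptional set of \cite{HH}, which is defined by the relations $\Omega_m^-=\Omega_n^+$. Bifurcation from simple eigenvalues is therefore not sufficient to obtain a finite exceptional set.
\end{rem}

Our second result shows that the exception in Theorem \ref{Thm:1}(1) cannot be removed.

\begin{thm}[Obstruction at the critical radius]\label{Thm:2}
Let $m\ge2$. For almost every pair $(\delta,\lambda b_1)$ satisfying \eqref{cond}, there is $\ell\in\mathbb N$ with the following property. Let $b_2=b_*$, and let $(\Omega^{(j)},r^{(j)})$ be $m$-fold V-states with $C^\infty$ boundaries, areas $\pi b_1^2$ and $\pi b_2^2$, and $r^{(j)}\neq0$. If they converge to $(\Omega_m^+,0)$ in $\mathbb R\times H^2(\mathbb T)^2$, then
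\[
\Vert r^{(j)}\Vert_{H^\ell}\big/\Vert r^{(j)}\Vert_{L^2}\longrightarrow\infty .
\]
In particular, no $m$-fold curve with constant areas issuing from $(\Omega_m^+,0)$ has the form $r(s)=s\,r_0+o(s)$ in $C^\infty$ with $r_0\ne0$.
\end{thm}

A quantitative formulation is necessary, because the $nm$-fold curves issuing from $\Omega_{nm}^-$ accumulate at $(\Omega_m^+,0)$ as $n\to\infty$.

We resolve collisions through the gradient structure of the equation, following an idea of B\"ohme, Marino and Rabinowitz \cite{Bo,Ma,Ra}. For related problems with a double kernel, see \cite{Cr,LS}. When $b_1=b_2$, the boundaries cross and the equation is not analytic. We then show that its first singular term supplies the nondegeneracy needed to obtain a curve. The proof of Theorem \ref{Thm:2} is inspired by asymptotics beyond all orders \cite{KS,AM}, and its main estimate uses H\"ormander's commutator method \cite{Ho}.

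\subsubsection*{Structure of the paper}
Section \ref{sec:tools} collects facts about Bessel functions and potentials, together with three abstract results. Theorem \ref{Thm:1} is proved in Section \ref{sec:V} and Theorem \ref{Thm:2} in Section \ref{sec:crit}.

\section{Functional tools and building blocks}\label{sec:tools}

\subsection{Bessel functions}
Standard facts about $I_n$ and $K_n$ are taken from \cite[Chapter 9]{AS}. Write $\rho_<$ and $\rho_>$ for the smaller and the larger of $\rho,\rho'$. The function $\Gamma_n(\rho,\rho')=I_n(\rho_<)K_n(\rho_>)$ is the $n$-th Fourier coefficient of $K_0(|\rho-\rho'e^{\ii\theta}|)$. Expressing $K_0$ through the heat kernel gives
\begin{equation}\label{heat}
\Gamma_n(\rho,\rho')=\int_0^\infty e^{-t}\,e^{-\frac{\rho^2+\rho'^2}{4t}}I_n\Big(\frac{\rho\rho'}{2t}\Big)\frac{dt}{2t}.
\end{equation}
For $n\geq1$, the same integral without the factor $e^{-t}$ equals $\frac1{2n}(\rho_</\rho_>)^n$, the Fourier coefficient of $-\log|\rho-\rho'e^{\ii\theta}|$. For $0<y\le x$ and $b=y/x$, put
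\[
\gamma_n=\frac{b^n}{2n}-I_n(y)K_n(x),\qquad\varphi_n(y)=b^{n-1}-xK_n(x)I_{n-1}(y).
\]

\begin{lem}\label{lem:bessel}
Let $n\geq1$. The function $I_1K_1$ is decreasing, and $I_1K_1-I_nK_n$ is nonincreasing. Moreover,
\[
0<\gamma_n<\frac{b^n}{2n},\qquad\varphi_1>0,\qquad2x\,\partial_y\gamma_n\le\varphi_1 .
\]
\end{lem}

\begin{proof}
For the first claim, take $\rho=\rho'$ in \eqref{heat}, replace $t$ by $\rho^2t$, and use $I_n\le I_1$. The bounds on $\gamma_n$ follow from \eqref{heat} as well. Next, the formulas $(\rho^nI_n)'=\rho^nI_{n-1}$ and $(\rho^nK_n)'=-\rho^nK_{n-1}$ and the Wronskian identity give
\[
\varphi_n(y)=\int_0^x\Gamma_{n-1}(y,\rho)(\rho/x)^{n-1}\rho\,d\rho .
\]
Since $0<\Gamma_{n-1}\le\Gamma_0$, we have $0<\varphi_n\le\varphi_1$. Finally, $2x\partial_y\gamma_n=\varphi_n-xK_n(x)I_{n+1}(y)$.
\end{proof}

With $\epsilon=\mu^2/4$, we also introduce
\[
\mathsf i_n(Y)=\sum_{q\ge0}\frac{n!\,(\epsilon Y)^q}{q!\,(n+q)!},\qquad\mathsf k_n(Y)=\frac1{(n-1)!}\int_0^\infty t^{n-1}e^{-t-\epsilon Y/t}\,dt,
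\]
so that
\begin{equation}\label{ik}
I_n(\mu\rho')K_n(\mu\rho)=\frac1{2n}\Big(\frac{\rho'}\rho\Big)^n\mathsf i_n(\rho'^2)\,\mathsf k_n(\rho^2).
\end{equation}
We have $\mathsf i_n=1+\epsilon Y/n+O(n^{-2})$ and $\mathsf k_n=1-\epsilon Y/n+O(n^{-2})$, locally uniformly in $\Re(\epsilon Y)>0$. In particular, $I_nK_n=\frac1{2n}+O(n^{-3})$.

\subsection{Potentials of nearly circular domains}
Set $Q(z)=\frac1{2\pi}\big(\log|z|+K_0(\mu|z|)\big)$. Near the origin, $Q$ and $\nabla Q$ are bounded, $|\nabla^2Q|\lesssim|\log|z||$ and $|\nabla^3Q|\lesssim|z|^{-1}$. For a bounded domain $D$ and large $\rho$, the addition formulas give, at $z=\rho e^{\ii\theta}$,
\begin{equation}\label{multi}
\begin{aligned}
K_0(\mu|\cdot|)*\one_D&=\sum_{n\in\mathbb Z}K_n(\mu\rho)e^{\ii n\theta}\int_DI_n(\mu\rho')e^{-\ii n\theta'}dA,\\
\log|\cdot|*\one_D&=|D|\log\rho-\sum_{n\ne0}\frac{e^{\ii n\theta}}{2|n|\rho^{|n|}}\int_D\rho'^{|n|}e^{-\ii n\theta'}dA .
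\end{aligned}
\end{equation}

\begin{lem}\label{lem:pot}
Let $D=\{\rho<R(\theta)\}$ with $R^2=R_0^2+2r$, where $r$ ranges over a small ball of a finite-dimensional space of trigonometric polynomials.
\begin{enumerate}
\item The series \eqref{multi} converge for $\rho>R_0/2$, are analytic in $(z,r)$, and represent the potentials on the whole exterior of $D$.
\item Near the circle $\rho=R_0$, we have $Q*\one_D=\Psi+\one_D\Theta$, where $\Psi$ and $\Theta$ are analytic in $(z,r)$. Moreover, $\Theta=-\frac{\mu^2}{24}(\rho-R(\theta))^4\,\Theta_0$, where $\Theta_0$ is analytic and equals $1$ for $r=0$, $\rho=R_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write the moments in polar coordinates and shift the contour in $\theta'$ by $\mp2\ii$. For small $r$, real or complex, we have $|R|\le2R_0$ in this strip. Hence the $n$-th terms are $O((4e^{-2})^{|n|})$, and (1) follows by analytic continuation in $z$.

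Let $\Theta^0$ and $\Theta^\mu$ solve $\Delta\Theta^0=1$ and $(\Delta-\mu^2)\Theta^\mu=-1$ with zero Cauchy data on $\partial D$. By the Cauchy--Kovalevskaya theorem, they are analytic in $(z,r)$ on a fixed annulus. The function $\frac1{2\pi}\log|\cdot|*\one_D$, minus its exterior series, minus $\one_D\Theta^0$, is harmonic in the annulus and vanishes outside $D$. It is thus zero. The same argument applies to $K_0$ and $\Theta^\mu$. Finally, $\Theta=\Theta^0+\Theta^\mu$ satisfies $\Delta\Theta=\mu^2\Theta^\mu$, and $\Theta^\mu\sim-\frac12\operatorname{dist}(\cdot,\partial D)^2$. This proves (2).
\end{proof}

\subsection{Three abstract results}

\subsubsection*{Simple eigenvalues \cite{CR,BuT}} Let $F(\Omega,r)=\Omega r-f(r)$ be $C^1$ near $(\Omega_*,0)$ in a Banach space, with $f(0)=0$. Assume that $d_rF(\Omega_*,0)$ is Fredholm of index zero and that its kernel is spanned by a vector $\e$ outside its range. Then the nontrivial zeros near $(\Omega_*,0)$ form a continuous curve $(\Omega(s),s\e+o(s))$. If $F$ is analytic, then so is the curve, jointly with any additional parameters along which the assumptions persist.

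\subsubsection*{Curve selection \cite{Lo}} If $P$ belongs to the closure of a semianalytic set $Z\subset\mathbb R^2$, then there is a real-analytic arc starting at $P$ and contained in $Z$ at positive times.

\subsubsection*{Plurisubharmonic sequences \cite{BT,Kl}} Consider plurisubharmonic functions on a domain of $\mathbb C^2$ that are locally uniformly bounded above. The set where they tend to $-\infty$ is either the whole domain or pluripolar. A pluripolar set meets $\mathbb R^2$ in a Lebesgue null set.

\section{Uniformly rotating solutions}\label{sec:V}

\subsection{Contour dynamics equation}
As in \cite{HH}, we have $\psi_k=\sum_jG_{kj}*\one_{D_j}$, where
\[
G_{kk}=\tfrac1{2\pi}\log|\cdot|-p_{3-k}\,Q,\qquad G_{kj}=p_jQ\quad(j\neq k).
\]
The pair $(D_1,D_2)$ is a V-state if and only if $\psi_k-\frac\Omega2|z|^2$ is constant on $\partial D_k$ for $k=1,2$. If $\Pi$ denotes the removal of the mean, this reads
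\[
F(\Omega,r)=0,\qquad F_k(\Omega,r)=\Pi\big(\Omega r_k-\psi_k\circ z_k\big).
\]
We work with functions $r$ of zero mean. Since $p_kG_{kj}=p_jG_{jk}$,
\begin{equation}\label{grad}
F(\Omega,r)=\Omega r-\nabla E(r),\qquad E(r)=\frac12\sum_kp_k\int_{D_k}\psi_k,
\end{equation}
for the scalar product $\langle r,h\rangle=\sum_kp_k\int_{\mathbb T}r_kh_k$. Let $V_k(r)$ and $S_k(r)$ be the values of $\rho^{-1}\partial_\rho\psi_k$ and $\partial_\theta\psi_k$ at $z_k(\theta)$. Then
\begin{equation}\label{transport}
\partial_\theta F_k(\Omega,r)=\big(\Omega-V_k(r)\big)r_k'-S_k(r).
\end{equation}
The maps $F$, $V$ and $S$ commute with translations in $\theta$. Also, $F$ preserves the space $X$ of even, $2\pi/m$-periodic pairs in $H^2$ with zero mean.

\subsection{Regularity properties}

\begin{lem}\label{lem:reg}
If $b_1\ne b_2$, then $V$ and $S$ are analytic from a neighborhood of $0$ in $H^2$ into $H^2$, jointly with the parameters. If $b_1=b_2$, then they are of class $C^{1,7/8}$ from $H^2$ into $H^1$. Hence $F$ is analytic, respectively $C^{1,7/8}$, from $H^2$ into $H^2$.
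\end{lem}

\begin{proof}
View $z_k$ as a vector with two components, which are complex when $r$ is complex. It suffices to study
\[
\nabla\psi_k(z_k(\theta))=\sum_j\int_{-\pi}^\pi G_{kj}\big(z_k(\theta)-z_j(\theta+t)\big)\,z_j'(\theta+t)^\perp dt .
\]
Take $j=k$, drop the indices and the symbol $\perp$, and call the integral $\mathbf u$. We have $G(\zeta)=A_0(\zeta\cdot\zeta)\log(\zeta\cdot\zeta)+B_0(\zeta\cdot\zeta)$ with $A_0,B_0$ entire. Write $z(\theta)-z(\theta+t)=tZ_t(\theta)$. Uniformly in $t$, the map $r\mapsto Z_t$ is analytic into the algebra $H^1$, and $\Re(Z_t\cdot Z_t)\geq c>0$. The integrand is thus analytic into $H^1$, with norm $O(1+|\log|t||)$. So $\mathbf u$ is analytic into $H^1$.

Differentiating, and integrating by parts in $t$, we find
\[
\mathbf u'=\int_{-\pi}^\pi\mathcal E_t\,\frac{z'(\cdot+t)-z'}{t}\,dt,
\]
where the matrix $\mathcal E_t$ is bilinear in $t\nabla G(tZ_t)$ and $z'(\cdot+t)$. As $H^1\subset C^{1/2}$, we have $\norm{\mathcal E_t}_{H^1}\le C$ and
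\[
\norm{\mathcal E_t-\mathcal E_0}_{L^\infty}+\norm{z'(\cdot+t)-z'}_{L^\infty}\le C|t|^{1/2}.
\]
Differentiate once more. The terms containing $\partial_\theta\mathcal E_t$ or $\mathcal E_t-\mathcal E_0$ converge absolutely in $L^2$. The remaining one is $\mathcal E_0$ times a truncated Hilbert transform of $z''$. Therefore $\mathbf u$ is locally bounded in $H^2$, hence analytic into $H^2$.

For $j\ne k$ and $b_1\ne b_2$, the kernel is evaluated away from its singularity and analyticity is clear. If $b_1=b_2$, we still have $|z_k(\theta)-z_j(\theta+t)|\ge c|t|$. By the bounds on $Q$, the first two differentials of the integrand, as a map from $H^2$ into $H^1$, are $O(1+|\log|t||)$ and $O(|t|^{-1})$. By interpolation, its first differential is $\frac78$-H\"older, with a constant integrable in $t$.
\end{proof}

For $b_1\neq b_2$, we differentiate $V(r(\cdot+t))=V(r)(\cdot+t)$ in $t$ and obtain
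\begin{equation}\label{faa}
\partial_\theta^jV(r)=dV(r)\,\partial_\theta^jr+\text{multilinear terms in }\partial_\theta r,\dots,\partial_\theta^{j-1}r .
\end{equation}
The last terms have degree at least two and are bounded on $H^2$. The same formula holds for $S$ and $F$, and it gives estimates in all higher Sobolev norms.

\begin{lem}\label{lem:ode}
Let $b_1\neq b_2$. A small real or complex solution $r$ for which the functions $\Omega-V_k(r)$ do not vanish is real-analytic. If $\Omega_*\notin\{V_1(0),V_2(0)\}$, then all solutions near $(\Omega_*,0)$ satisfy \eqref{regular}.
\end{lem}

\begin{proof}
By \eqref{transport}, the map $t\mapsto r(\cdot+t)$ solves the analytic differential equation $\dot r_k=S_k(r)/(\Omega-V_k(r))$ in $H^2$. It therefore extends to small complex $t$. Near $(\Omega_*,0)$, the vector field is uniformly analytic and vanishes at $r=0$. Thus $\norm{r(\cdot+t)}_{H^2}\le C\norm r_{H^2}$ on a fixed disc. Cauchy's inequalities and interpolation give \eqref{regular}.
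\end{proof}

\subsection{Linearization and spectral analysis}\label{sec:spec}
We have
\[
d(\psi_k\circ z_k)h=V_kh_k+\sum_j\int_{\mathbb T}G_{kj}(z_k-z_j(\eta))h_j(\eta)\,d\eta .
\]
Hence, as found in \cite{HH}, $d_rF(\Omega,0)$ acts on the frequencies $\pm n$ through the matrix
\[
M_n(\Omega)=\Omega-\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix}+P_n,\qquad
P_n=\begin{pmatrix}\frac{p_1}{2n}+p_2(I_nK_n)(x)&p_2\gamma_n\\p_1\gamma_n&\frac{p_2}{2n}+p_1(I_nK_n)(y)\end{pmatrix},
\]
where $u_k=V_k(0)$ is given by
\[
u_1=\tfrac{p_1}2+p_2\big((I_1K_1)(x)+b\gamma_1\big),\qquad u_2=\tfrac{p_2}2+p_1\big((I_1K_1)(y)+b^{-1}\gamma_1\big).
\]
These matrices are self-adjoint for the weights $(p_1,p_2)$. We denote the roots of $\det M_n(\Omega)$ by $\Omega_n^-\le\Omega_n^+$. The radius $b_2$ is critical when $\Omega_m^+=u_1$.

\begin{prop}\label{prop:spec}
For all $\delta,\lambda>0$, the following holds.
\begin{enumerate}
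\item We have $u_1<u_2$ if $b_2<b_1$, and $u_1=u_2$ if $b_2=b_1$. Moreover, $\Omega_n^-<\Omega_n^+$, and these two sequences increase strictly to $u_1$ and $u_2$, respectively.
\item If \eqref{cond} fails, there is no critical radius. If it holds, there is exactly one, $b_*\in(0,b_1)$, and $\Omega_m^+-u_1$ has the sign of $b_*-b_2$.
\end{enumerate}
\end{prop}

\begin{proof}
Using $(tI_1)'=tI_0$, we find
\begin{equation}\label{u21}
u_2-u_1=p_1\frac{I_1(y)}y\big(yK_1(y)-xK_1(x)\big)+\frac{p_2}{x^2}\int_y^xt\,\varphi_1(t)\,dt .
\end{equation}
This is positive for $y<x$, since $tK_1(t)$ decreases and $\varphi_1>0$. The eigenvalues are distinct because $\gamma_n>0$. For a measure $\nu$ supported in $\{b_1,b_2\}$, set
\[
\mathcal Q_n^\mu(\nu)=\max_f\Big\{2\int f\,d\nu-\int_0^\infty\big(f'^2+(n^2\rho^{-2}+\mu^2)f^2\big)\rho\,d\rho\Big\}.
\]
This is the quadratic form of the Green function $\Gamma_n(\mu\rho,\mu\rho')$, or of $\frac1{2n}(\rho_</\rho_>)^n$ when $\mu=0$. It decreases strictly in $n$ if $\nu\neq0$. For $c\in\mathbb R^2$,
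\[
\sum_kp_kc_k(P_nc)_k=\mathcal Q_n^0\big(p_1c_1\delta_{b_1}+p_2c_2\delta_{b_2}\big)+p_1p_2\,\mathcal Q_n^\mu\big(c_1\delta_{b_1}-c_2\delta_{b_2}\big).
\]
The two measures vanish simultaneously only if $c=0$. Thus $P_n$ decreases strictly to $0$ as a quadratic form, which proves (1).

Write $P_m=(P_{kj})$. Since $\Omega_m^-<u_1$, the difference $\Omega_m^+-u_1$ has the sign of
\[
\Xi=-\frac{\det M_m(u_1)}{P_{11}}=u_2-u_1-P_{22}+\frac{p_1p_2\gamma_m^2}{P_{11}} .
\]
By \eqref{u21},
\[
\partial_y\Xi=p_1\Big[(I_1K_1-I_mK_m)'(y)-xK_1(x)\Big(\frac{I_1(y)}y\Big)'\Big]+p_2\Big[\frac{2p_1\gamma_m\partial_y\gamma_m}{P_{11}}-\frac{y\,\varphi_1(y)}{x^2}\Big].
\]
The first bracket is negative by Lemma \ref{lem:bessel} and the power series of $I_1$. The same lemma and $p_1/P_{11}<2m$ show that the first term of the second bracket is less than $b^m\varphi_1/x\le y\varphi_1/x^2$. Hence $\partial_y\Xi<0$. At $y=x$ we have $\Xi=-\det P_m/P_{11}<0$, while
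\[
\lim_{y\to0}2\,\Xi=1-\tfrac1m-p_1xK_1(x)-2p_2(I_1K_1)(x).
\]
This proves (2).
\end{proof}

\begin{rem}\label{rem:inf}
Assume \eqref{cond}. The difference $\Omega_m^+-\Omega_{nm}^-$ is positive at $b_2=b_*$ and, for large $n$, negative at $b_2=b_1$. It therefore vanishes in between, and different values of $n$ give different radii.
\end{rem}

Let $\Omega_*$ be one of the $\Omega_m^\pm$, and put $L=d_rF(\Omega_*,0)$. If $\Omega_*\ne u_1$, then $M_n(\Omega_*)$ has an invertible limit, so $L$ is Fredholm of index zero on $X$. Its range is the orthogonal complement of its kernel. By Proposition \ref{prop:spec}, exactly one of three cases occurs:
\begin{itemize}
\item \emph{simple}: $\Omega_*\neq u_1$ and $\dim\ker L=1$, which always holds for $\Omega_m^-$;
\item \emph{critical}: $\Omega_*=\Omega_m^+=u_1$;
\item \emph{collision}: $\Omega_*=\Omega_m^+=\Omega_{nm}^-<u_1$ for a unique $n\ge2$, and $\dim\ker L=2$.
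\end{itemize}
In each case we construct a curve along which the $m$-th Fourier coefficient of $r$ is nonzero, so that the V-states are exactly $m$-fold. Together with Lemma \ref{lem:ode}, this will prove Theorem \ref{Thm:1}.

\subsection{The simple and critical cases}
In the simple case, we apply the theorem of Crandall and Rabinowitz.

In the critical case, take an auxiliary radius $b_2'\in(0,b_*)$. Then $\Omega_m^+(b_2')>u_1(b_2')$, so this eigenvalue is simple. By local uniqueness, the corresponding curves form a continuous family $(\Omega,r)(b_2',s)$, defined near $(0,b_*)\times\{0\}$. Choose a continuous function $s(b_2')>0$ so small that
\[
|\Omega-\Omega_m^+(b_2')|+\norm r_{H^2}\le b_*-b_2'.
\]
Letting $b_2'$ increase to $b_*$ gives the curve of Theorem \ref{Thm:1}(2).

\subsection{Collisions with distinct radii}
We first make a reduction valid for all radii. Let $\e_1,\e_2$ be an orthonormal basis of $\ker L$ with frequencies $m$ and $nm$, and let $\mathsf P$ be the orthogonal projection onto $\ker L$. It commutes with $d_rF(\Omega,0)$. For small $\xi=\xi_1\e_1+\xi_2\e_2$, the equation $(1-\mathsf P)F(\Omega,\xi+w)=0$ has a unique small solution $w(\Omega,\xi)\perp\ker L$. By \eqref{grad}, the reduced map
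\[
\mathcal G(\Omega,\xi)=\mathsf PF\big(\Omega,\xi+w(\Omega,\xi)\big)=(\Omega-\Omega_*)\xi+o(|\xi|)
\]
is the gradient in $\xi$ of $J(\Omega,\xi)=\frac\Omega2\langle r,r\rangle-E(r)$, where $r=\xi+w$.

For $|\phi|\le\frac\pi2$, put $\e_\phi=\cos\phi\,\e_1+\sin\phi\,\e_2$ and $\e_\phi^\perp=\partial_\phi\e_\phi$. The implicit function theorem solves $t^{-1}\langle\mathcal G(\Omega,t\e_\phi),\e_\phi\rangle=0$ for $\Omega=\Omega(t,\phi)$. The corresponding function $r(t,\phi)$ satisfies
\[
F(\Omega,r)=t\,g(t,\phi)\,\e_\phi^\perp
\]
with a scalar $g$. We need a curve of zeros of $g$ with $t>0$ and $|\phi|<\frac\pi2$.

By uniqueness, the functions $w(\Omega,\pm t\e_2)$ are $2\pi/(nm)$-periodic, and the translation by $\pi/(nm)$ exchanges them. Consequently,
\begin{equation}\label{pure}
J(\Omega,t\e_2)=J(\Omega,-t\e_2),\qquad\mathcal G(\Omega,\pm t\e_2)\in\mathbb R\e_2,
\end{equation}
and $r(t,\frac\pi2)$ is a translate of $r(t,-\frac\pi2)$.

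Now let $b_1\ne b_2$, so that all these maps are analytic. For small $s>0$, the relation $\langle r,r\rangle=s^2$ defines $t$ as a smooth function of $\phi$. Along this path,
\[
\frac{d}{d\phi}E(r)=\Big\langle\Omega r-F,\frac{dr}{d\phi}\Big\rangle=-t^2g .
\]
The values of $E$ at the two endpoints agree, so $g$ vanishes at an interior point. Hence the semianalytic set $\{g=0,\ t>0,\ |\phi|<\frac\pi2\}$ accumulates on $\{t=0\}$. The curve selection lemma provides the required analytic curve.

\subsection{Collisions with equal radii}
By scaling, we take $b_1=b_2=1$. Then
\[
\Omega_n^-=\tfrac12-\tfrac1{2n},\qquad\Omega_n^+=\tfrac12-(I_nK_n)(\mu),
\]
with eigenvectors $(1,1)$ and $(p_2,-p_1)$, respectively.

\subsubsection*{Expansion of the reduced map}
Put $r_-=r_1-r_2$. We have $\one_{D_2}(z_1)=\frac12(1-\operatorname{sgn}r_-)$ and $\one_{D_1}(z_2)=\frac12(1+\operatorname{sgn}r_-)$ where $r_-\neq0$. On any finite-dimensional space of trigonometric polynomials, Lemma \ref{lem:pot} therefore gives
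\[
F(\Omega,r)=F^{\rm an}(\Omega,r)+\frac{\mu^2}{48}\,\Pi\big(|r_-|^3r_-\big)\begin{pmatrix}-p_2\\p_1\end{pmatrix}+O(\norm r^5),
\]
where the differential of the remainder is $O(\norm r^4)$. The map $F^{\rm an}$ is obtained by replacing these indicator functions by $\frac12$. It is analytic and commutes with translations, so its Taylor coefficients preserve trigonometric polynomials.

We can thus solve $(1-\mathsf P)F=0$ up to order three by a polynomial $\tilde w(\Omega,\xi)$ in $\xi$ whose values are trigonometric polynomials. The residual is $O(|\xi|^4)$ and its gradient in $(\Omega,\xi)$ is $O(|\xi|^3)$. Since $dF$ is $\frac78$-H\"older, it follows that $w-\tilde w=O(|\xi|^4)$ and $\nabla(w-\tilde w)=O(|\xi|^3)$. As $\mathsf P\,d_rF(\Omega,0)(1-\mathsf P)=0$, we obtain
\begin{equation}\label{Gexp}
\mathcal G(\Omega,\xi)=(\Omega-\Omega_*)\xi+\nabla_\xi\big(J_3(\xi)+J_4(\Omega,\xi)+J_5(\Omega,\xi)\big)+\mathcal R,
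\end{equation}
with $\mathcal R=O(|\xi|^{4+7/8})$ and $\nabla\mathcal R=o(|\xi|^3)$. Here $J_3$ and $J_4$ are cubic and quartic forms, and
\[
J_5=J_5^{\rm an}-c_5|\xi_1|^5,\qquad c_5>0,
\]
where $J_5^{\rm an}$ is a quintic form. All coefficients are analytic in $\Omega$.

Set $g_j(\phi)=\partial_\phi\big(J_{j+2}(\Omega_*,\e_\phi)\big)$ for $j=1,2,3$. If $g_1\not\equiv0$, then $t^{-1}g\to g_1$ in $C^1[-\frac\pi2,\frac\pi2]$. If $g_1\equiv0$, then the odd function $J_3$ vanishes. In that case $\Omega-\Omega_*=O(t^2)$ in $C^1$, and
\begin{equation}\label{gexp}
t^{-2}g=g_2+tg_3+\mathcal R_1,\qquad\mathcal R_1=O(t^{15/8}),\qquad\partial_\phi\mathcal R_1=o(t).
\end{equation}
The translation by $\pi/m$ shows that $J_5^{\rm an}$ is invariant under $(\xi_1,\xi_2)\mapsto(-\xi_1,(-1)^n\xi_2)$. It is therefore odd in $\xi_2$ if $n$ is even, and zero if $n$ is odd. In both cases,
\begin{equation}\label{g3}
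g_3'(0)=5c_5\neq0 .
\end{equation}

\subsubsection*{Construction of the curve}
Let $g_j$ be the first of $g_1,g_2,g_3$ that is not identically zero. By \eqref{pure}, it has zero integral over $(-\frac\pi2,\frac\pi2)$ and vanishes at the endpoints. Hence $g_j=\cos^{j+2}\phi\;q(\tan\phi)$, where $q$ is a polynomial of degree at most $j+1\le4$ that changes sign. If $q$ has a simple real root, the $C^1$ convergence of $t^{-j}g$ gives a continuous curve of zeros, and we are done.

Otherwise $q(T)=c(T-T_0)^3$ with $c\ne0$, and the zero integral forces $T_0=0$. The degree excludes $j=1$, and \eqref{g3} excludes $j=3$. Thus $g_2=c\sin^3\phi\cos\phi$, and \eqref{gexp} yields, in $C^1_{\rm loc}$,
\[
\begin{aligned}
t^{-3}g(t,t^{1/3}T)&\longrightarrow cT^3+g_3(0)&&\text{if }g_3(0)\ne0,\\
t^{-7/2}g(t,t^{1/2}T)&\longrightarrow cT^3+g_3'(0)T&&\text{if }g_3(0)=0 .
\end{aligned}
\]
Each limit has a simple real root, which again gives a continuous curve of zeros with $|\phi|<\frac\pi2$. The proof of Theorem \ref{Thm:1} is complete.\qed

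\section{Obstruction at the critical radius}\label{sec:crit}

Throughout this section, $m\ge2$, $b_1=1$, $b=b_2=b_*$ and $\Omega_*=u_1$. We write $N=nm$. Let $\mathcal P$ be the set of $(p_1,\mu)\in[0,1)\times(0,\infty)$ satisfying \eqref{cond}. It is connected, since the left-hand side of \eqref{cond} decreases from $1$ to $0$ in $\mu$. We include the limiting value $p_1=0$, where $F$ is still defined and $\partial_y\Xi<0$ still holds; there $b_*$ is the zero of $\Xi$. By the implicit function theorem, $b_*$ is analytic on $\mathcal P$.

\subsection{A divergent formal solution}
The kernel of $M_m(\Omega_*)$ is spanned by $\mathbf c_1=(-P_{12},P_{11})$. For $n\ge2$, the matrix $M_N(\Omega_*)$ is invertible. This follows from Proposition \ref{prop:spec} if $p_1>0$, and from the triangular form of the matrix if $p_1=0$. Moreover, \eqref{ik} gives
\begin{equation}\label{Minv}
\norm{M_N(\Omega_*)^{-1}}\le CN .
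\end{equation}
The Taylor coefficients of $F$ commute with translations, so they add frequencies. There is therefore a unique formal series with first coefficient $\mathbf c_1$,
\begin{equation}\label{formal}
r=\sum_{n\ge1}\mathbf c_nw^n,\qquad w=e^{\ii m\theta},
\end{equation}
such that $F(\Omega_*,r)=0$. We also define a number $\alpha$, real by the reflection symmetry, through
\[
dV_1(0)\big[\mathbf c_1e^{\pm\ii m\theta}\big]=-\alpha\,e^{\pm\ii m\theta}.
\]

\begin{prop}\label{prop:div}
For almost every $(p_1,\mu)\in\mathcal P$, we have $\alpha\neq0$ and the series \eqref{formal} has zero radius of convergence.
\end{prop}

A change of variable reveals a useful sign structure. Treat $z=\rho e^{\ii\theta}$ and $\bar z=\rho e^{-\ii\theta}$ as independent, and put $Y=\rho^2$ and $W=\bar z^{-m}=Y^{-m/2}w$. On the $k$-th boundary, $Y=b_k^2+2r_k$ becomes a formal series $Y_k(W)$. We write $[\,\cdot\,]_n$ for the coefficient of $W^n$, and
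\[
Y_1=1-v,\qquad v=\sum_{n\ge1}v_nW^n .
\]
If \eqref{formal} converges, then so does $v$.

\begin{lem}\label{lem:base}
There is a point of $\mathcal P$ where $\alpha\ne0$ and $|v_n|\ge c^nn!$ for some $c>0$ and all $n\geq1$.
\end{lem}

\begin{proof}
Take $p_1=0$, so that $\Omega_*=\frac{m-1}{2m}$. Let $\mu$ decrease to the root $\mu_m$ of $2(I_1K_1)(\mu)=1-\frac1m$. Then $b\to0$, by the monotonicity of $\Xi$. The constants below are uniform in this limit.

\subsubsection*{The recursion}
By Lemma \ref{lem:pot}(1) and analytic continuation in the coefficients of $r$, we may compute $F$ on the formal series from \eqref{multi}. The moments of negative index vanish, and those of index zero are the moments of the discs. If $\mathsf j_N$ is a primitive of $\mathsf i_N$, Green's formula gives
\[
\int_{D_k}\bar z^N\mathsf i_N(|z|^2)\,dA=\frac\ii2\oint\bar z^{N-1}\mathsf j_N(Y_k)\,d\bar z=\pi\,[\mathsf j_N(Y_k)]_n .
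\]
Likewise, $\int_{D_k}\bar z^NdA=\pi[Y_k]_n$.

As $\psi_2=\frac1{2\pi}\log|\cdot|*\one_{D_2}$, the second equation states that
\[
-2\Omega_*Y_2+b^2\log Y_2-\sum_{n\ge1}\frac{[Y_2]_n}NW^n
\]
is constant. With $Y_2=b^2B$, this means $(m/B-m+1)WB'=B-1$. The solution is determined by $[B]_1\ne0$. After rescaling $W$, it is given by $B=1+WB^m$.

Next, $\psi_1=\psi_2+\frac1{2\pi}K_0(\mu|\cdot|)*(\one_{D_2}-\one_{D_1})$. Put $d_n=[\mathsf j_N(Y_2)]_n$ and $e_n=-[\mathsf j_N(Y_1)]_n$. By \eqref{ik}, the exterior expansion of $4\psi_1-2\Omega_*Y$ is
\begin{equation}\label{ext}
\Phi(Y)+\sum_{n\ge1}\frac{W^n}N\Big(\mathsf k_N(Y)(d_n+e_n)-[Y_2]_n\Big),
\end{equation}
where
\[
\Phi(Y)=-2\Omega_*Y+b^2\log Y-4K_0(\mu\sqrt Y)\int_b^1I_0(\mu\rho)\rho\,d\rho .
\]
Criticality means that $\Phi'(1)=0$. Since $K_0(\mu\sqrt Y)=\frac12\int_0^\infty e^{-t-\epsilon Y/t}\,dt/t$, we have
\[
\Phi(1-v)=\Phi(1)-\sum_{q\ge2}\beta_qv^q,\qquad\beta_q>0,\qquad2\beta_2\longrightarrow\mu I_1(\mu)K_2(\mu)\big|_{\mu=\mu_m}.
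\]
Set $\kappa_N=\mathsf k_N(1)$ and $f_n=[Y_2]_n-\kappa_Nd_n$. As \eqref{ext} is constant for $Y=1-v$, we obtain
\begin{equation}\label{rec}
\kappa_Ne_n=f_n+N\mathcal R_n,\qquad\mathcal R_n=\sum_{q\ge2}\beta_q[v^q]_n-\sum_{j=1}^{n-1}\frac{d_j+e_j}{jm}\big[\mathsf k_{jm}(1-v)\big]_{n-j}.
\end{equation}

\subsubsection*{Bounds on the coefficients}
Lagrange's formula gives $[B^{q+1}]_n=\frac{q+1}n\binom{N+q}{n-1}\le(q+1)2^q[B]_n$. Hence $0<[Y_2]_n\le d_n\le e^{2\epsilon b^2/N}[Y_2]_n$. Since $1-\kappa_N\ge c/N$, it follows that
\begin{equation}\label{fn}
(1-Cb^2)(1-\kappa_N)d_n\le f_n\le(1-\kappa_N)d_n .
\end{equation}
The Taylor coefficients of $\mathsf k_N(1-v)$ in $v$ are positive and add up to $1$. Those of order at least one are thus bounded by $1-\kappa_N$. The Taylor coefficients of $\mathsf j_N$ at $1$ are uniformly bounded, so
\begin{equation}\label{en}
|e_n-\mathsf i_N(1)v_n|\le C\sum_{q\ge2}\big|[v^q]_n\big| .
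\end{equation}
Put $\Lambda=\mathsf i_1(1)$ and note that $\mu I_1(\mu)K_2(\mu)=\Lambda\kappa_2$. The tables in \cite{AS} give $2I_1(2)K_1(2)=0.444\ldots$ and $2K_2(2)=0.507\ldots$. Thus $\mu_m<2$, and $\kappa_2=\frac12\mu^2K_2(\mu)>\frac12$ because $\kappa_2$ decreases in $\mu$. For small $b$, we therefore have, with uniform gaps,
\begin{equation}\label{gap}
\mathsf i_N(1)\le\mathsf i_2(1)<\Lambda<4\beta_2 .
\end{equation}

\subsubsection*{Induction}
We choose a small $\eta>0$, then a large $n_0$, and then a small $b$. We claim that for all $n$,
\begin{equation}\label{ind}
v_n>0,\qquad[v^2]_n\le\eta v_n,\qquad0<(1-\kappa_N)(d_n+e_n)\le\Lambda v_n .
\end{equation}
For $n\le n_0$, we have $d_n\sim b^2[B]_n$ and, inductively, $\mathcal R_n=O(b^4)$. By \eqref{rec}--\eqref{en}, $v_n$ is positive and of exact order $b^2$, and $(1-\kappa_N)(d_n+e_n)=\mathsf i_N(1)v_n+O(b^4)$. So \eqref{ind} holds.

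Let $n>n_0$ and assume \eqref{ind} for smaller indices. Then $0\le[v^q]_j\le\eta^{q-1}v_j$ for $j<n$, and $0\le[v^q]_n\le\eta^{q-2}[v^2]_n$ for $q\geq2$. Symmetrizing in $j\leftrightarrow n-j$ and using $m\ge2$, we bound the last sum in \eqref{rec} by
\[
\frac\Lambda{1-\eta}\sum_{j=1}^{n-1}\frac{v_jv_{n-j}}{jm}\le\frac{\Lambda\,n}{4(1-\eta)(n-1)}\,[v^2]_n .
\]
By \eqref{gap}, $\mathcal R_n\ge c_0[v^2]_n$, where $c_0>0$ does not depend on $\eta$, $n_0$ or $b$. Then \eqref{rec}--\eqref{en} give, for large $n_0$,
\begin{equation}\label{growth}
v_n\ge c_1n\,[v^2]_n>0,
\end{equation}
with $c_1>0$ also uniform. This yields $[v^2]_n\le\eta v_n$. Finally, $0<f_n\le\kappa_Ne_n$, so
\[
0<(1-\kappa_N)(d_n+e_n)\le\frac{e_n}{1-Cb^2}\le\frac{\mathsf i_N(1)+C\eta}{1-Cb^2}\,v_n\le\Lambda v_n .
\]
This closes the induction. By \eqref{growth}, $v_n\ge c_1nv_1v_{n-1}$ for $n>n_0$, which gives the factorial lower bound.

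It remains to check that $\alpha\ne0$. The function $V_1-\Omega_*$ is half the derivative of \eqref{ext} in $Y$, at fixed $\theta$, evaluated on the boundary. The term $n=1$ of \eqref{ext} vanishes at $Y=1$. So $\alpha$ is a nonzero multiple of
\[
2\beta_2v_1-\tfrac1m|\mathsf k_m'(1)|(d_1+e_1)\ge\big(2\beta_2-\tfrac\Lambda2\big)v_1>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
The functions $\alpha$, $\mathbf c_n$ and $v_n$ extend holomorphically to a connected neighborhood of $\mathcal P$ in $\mathbb C^2$. By \eqref{ik} and Lemma \ref{lem:reg}, this neighborhood can be chosen so that \eqref{Minv} and the Cauchy estimates for $F$ are locally uniform on it. The numbers $\nu_n=\norm{\mathbf c_nw^n}_{H^2}$ then satisfy, for $n\geq2$,
\[
\nu_n\le n\sum_{q\ge2}C^q\sum_{n_1+\dots+n_q=n}\nu_{n_1}\cdots\nu_{n_q}.
\]
In these sums $n\cdot n_1!\cdots n_q!\le n!$. Hence $\nu_n/n!$ is majorized by the coefficients of the convergent solution of $\mathcal Y=\nu_1w+\sum_{q\ge2}C^q\mathcal Y^q$, and $|\mathbf c_n|\le C^nn!$.

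Next, $v_n$ is a polynomial in $\mathbf c_1,\dots,\mathbf c_n$, homogeneous of weight $n$ when $\mathbf c_j$ has weight $j$. By the method of majorants, the absolute values of its coefficients add up to at most $C^n$. Thus $|v_n|\le C^nn!$, locally uniformly.

The plurisubharmonic functions $\frac1n\log(|v_n|/n!)$ are therefore locally uniformly bounded above. They tend to $-\infty$ wherever \eqref{formal} converges, but not at the point given by Lemma \ref{lem:base}. So \eqref{formal} converges only on a null subset of $\mathcal P$. The analytic function $\alpha$ is not identically zero, so it also vanishes only on a null set.
\end{proof}

\subsection{Analyticity in the presence of stagnation points}

\begin{lem}\label{lem:an}
Let $r$ be a real $C^\infty$ solution, small in $H^2$. If the functions $a_k=\Omega-V_k(r)$ have only simple zeros, then $r$ is real-analytic.
\end{lem}

\begin{proof}
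In this proof, constants may depend on $r$, products are taken componentwise, and $\norm\cdot$ is the $H^2$ norm. Put $\mathsf f_j=ar^{(j+1)}+ja'r^{(j)}$ and $f=r^{(j+2)}$. Then $\mathsf f_j''=af'+(j+2)a'f$, up to a term of size $Cj\Vert r^{(j-1)}\Vert$ in $L^2$. Pairing with $a'f$ gives
\[
j\norm{a'f}_{L^2}^2\le C\norm f_{L^2}\big(\norm{\mathsf f_j}+j\Vert r^{(j-1)}\Vert+\norm f_{L^2}\big).
\]
The definition of $\mathsf f_{j-1}$ gives $\norm{af}_{L^2}\le C\big(\norm{\mathsf f_{j-1}}+j\Vert r^{(j-1)}\Vert\big)$. Set $\varrho_j=\Vert r^{(j)}\Vert/j!$ and $\chi_j=\norm{\mathsf f_j}/j!$. Since $a_k^2+a_k'^2\ge c$, we deduce for large $j$ that
\begin{equation}\label{rhoj}
\varrho_j\le\frac Cj(\chi_j+\chi_{j-1})+C\varrho_{j-1}.
\end{equation}
Let $\alpha_j=(\Vert a^{(j)}\Vert+\Vert S(r)^{(j)}\Vert)/j!$. Differentiating $ar'=S(r)$, we get
\[
\chi_j\le C\alpha_j+C\sum_{i=2}^j(j+1-i)\,\alpha_i\,\varrho_{j+1-i}.
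\]
Put $\Sigma(t)=\sum_{j=2}^{j_1}\varrho_jt^j$. The Cauchy estimates for $V$ and $S$ at $r$, together with \eqref{faa}, give $\sum_{j=2}^{j_1}\alpha_jt^j\le C(\Sigma+t^2)$ as long as $t+\Sigma$ is small. Summing \eqref{rhoj} over $j_0\le j\le j_1$, we find
\[
\Sigma\le C_{j_0}t^2+C\big(j_0^{-1}+t\big)\Sigma+Ct^{-1}\Sigma^2 .
\]
Fix $j_0$ large. By continuity in $t$, we obtain $\Sigma\le C't^2$ on an interval independent of $j_1$. Hence $\sum_j\varrho_jt^j$ converges for small $t$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:2}}
Fix parameters as in Proposition \ref{prop:div}, with $p_1>0$, and rescale $\mathbf c_1$ so that $\alpha=1$. The integer $\ell\ge8$ will be chosen below. Suppose that a sequence as in the theorem satisfies $\norm r_{H^\ell}\le K\norm r_{L^2}$; we omit its index. We will deduce that \eqref{formal} converges.

Constants $C$ depend only on the parameters, while constants $C_\ell$ may also depend on $\ell$ and $K$. From now on, $\norm\cdot$ and $(\cdot,\cdot)$ refer to $L^2(\mathbb T)$.

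\subsubsection*{Estimates on the real line}
Let $\mathsf P$ be the orthogonal projection onto the span of $\mathbf c_1e^{\pm\ii m\theta}$, and put $h=r-\mathsf Pr$. By \eqref{Minv} and \eqref{faa}, any small $m$-fold solution, real or complex, satisfies
\begin{equation}\label{h}
\norm h_{H^{j-1}}\le C_\ell\big(|\Omega-\Omega_*|+\norm r_{H^j}\big)\norm r_{H^j},\qquad2\le j\le\ell .
\end{equation}
Thus $\norm h=o(\norm r)$. After a rotation, $\mathsf Pr=2s\,\mathbf c_1\cos m\theta$ with $s>0$, and $\norm r_{H^\ell}\le C_\ell s$. The equation $\mathsf PF=0$ first gives $\Omega-\Omega_*=O(s)$, hence $h=O(s^2)$ in $H^{\ell-1}$. The quadratic terms in $\mathsf Pr$ contain no frequency $\pm m$, so it then gives $|\Omega-\Omega_*|\le C_\ell s^2$.

It follows that $\Omega-V_1(r)=2s\cos m\theta+O(s^2)$ in $C^1$, while $\Omega-V_2(r)$ is close to $u_1-u_2\neq0$. By Lemma \ref{lem:an}, $r$ is real-analytic.

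\subsubsection*{Complex translates}
For $\tau\ge0$, set
\[
r^\tau=r(\cdot-\ii\tau),\qquad\sigma=se^{m\tau},\qquad\vartheta=1-e^{-2m\tau}.
\]
Since $r$ is real, the Sobolev norms of $r^\tau$ increase with $\tau$. As long as $r^\tau$ is defined and small, $F(\Omega,r^\tau)=0$ by analytic continuation. We claim that there are $A$ and $\sigma_0$, independent of $s$, with the following property. If $r$ is holomorphic near $\{|\Im\theta|\le\tau\}$ and $\sigma\le\sigma_0$, then
\begin{equation}\label{boot}
\norm{r^\tau}_{H^\ell}\le A\sigma\quad\Longrightarrow\quad\norm{r^\tau}_{H^\ell}\le\tfrac12A\sigma .
\end{equation}
We choose $\sigma_0$ last, so that it is small in terms of $A$, $\ell$ and $K$. Assume the first inequality. Two applications of \eqref{h} give
\[
\norm{r^\tau}_{H^{\ell-1}}\le C_\ell\sigma,\qquad\norm{h^\tau}_{H^{\ell-2}}\le C_\ell\sigma^2,\qquad\norm{r^\tau}_{H^3}\le C\sigma .
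\]
The second component of \eqref{transport} then gives $\norm{r_2^\tau}_{H^\ell}\le C_\ell\sigma$. The function $a=\Omega-V_1(r^\tau)$ satisfies
\[
a=a_0+\tilde a,\qquad a_0=\sigma\big(e^{\ii m\theta}+(1-\vartheta)e^{-\ii m\theta}\big),\qquad\norm{\tilde a}_{H^{\ell-2}}\le C_\ell\sigma^2 .
\]
Since $\tilde a$ is the translate of a real function, $\norm{\Im\tilde a}_{C^2}\le C_\ell\sigma^2\vartheta$. Consequently,
\begin{equation}\label{wind}
\Im(\bar aa')=m\sigma^2\vartheta(2-\vartheta)+O(C_\ell\sigma^3\vartheta)\quad\text{in }C^1 .
\end{equation}

Let $D=-\ii\partial_\theta$, $\mathsf H=\operatorname{sgn}D$ and $f=\partial_\theta^\ell h_1^\tau$. The operator $dS_1(0)$ vanishes on $\mathsf Pr^\tau$. By the formula for $P_n$, it maps $h$ to $-\frac\ii2\mathsf Hh_1$, up to a multiplier of order $-2$. We differentiate the first component of \eqref{transport} $\ell$ times and use \eqref{faa} with $j=\ell-2$. This gives
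\begin{equation}\label{Pf}
\norm{\mathcal Lf}\le C\sigma\norm f+C_\ell\sigma^2,\qquad\mathcal L=a\partial_\theta+\ell a'+\tfrac\ii2\mathsf H .
\end{equation}
The constant $C$ does not depend on $\ell$. Indeed, the remaining top-order terms come from $dV_1(r^\tau)$ multiplied by $\partial_\theta r_1^\tau$ and from $dS_1(r^\tau)-dS_1(0)$. Both have norm at most $C\sigma$ on $H^2$.

\subsubsection*{Two coercive estimates}
Write $-\ii\mathcal L=\mathcal T+\frac12\mathsf H$ with $\mathcal T=aD-\ii\ell a'$. Then
\[
\norm{\mathcal Lf}^2\ge\norm{\mathcal Lf}^2-\norm{\mathcal L^*f}^2=([\mathcal T^*,\mathcal T]f,f)+\Re([\mathsf H,\mathcal T]f,f),
\]
where
\[
[\mathcal T^*,\mathcal T]=2\Im(\bar aa')D-\ell\,\bar aa''-(\ell-1)\,a\bar a''.
\]
The commutator $[\mathsf H,\mathcal T]$ couples only frequencies of opposite signs. Its contribution is therefore at most $C_\ell\norm a_{H^6}\norm f_{H^{-2}}^2\le C_\ell\sigma^5$. The terms of order zero in $[\mathcal T^*,\mathcal T]$ equal $(2\ell-1)m^2|a_0|^2+O(C_\ell\sigma^3)$, and $|a_0|\ge\sigma|\cos m\theta|$. Since $h$ is real, $|\hat f(-n)|=e^{-2n\tau}|\hat f(n)|$ for $n>0$. Together with $\vartheta ne^{-4n\tau}\le C$, this gives
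\[
\vartheta\,(Df,f)\ge\tfrac12\vartheta\,\Vert|D|^{1/2}f\Vert^2-C\norm f^2 .
\]
We now use \eqref{wind} and the bound $|(\chi Df,f)|\le C\norm\chi_{C^1}\Vert|D|^{1/2}f\Vert^2$. For small $\sigma_0$, we obtain
\begin{equation}\label{E1}
\vartheta\,\Vert|D|^{1/2}f\Vert^2+\ell\norm{f\cos m\theta}^2\le C\sigma^{-2}\norm{\mathcal Lf}^2+C\norm f^2+C_\ell\sigma^3 .
\end{equation}

Next, consider $\Re(\mathcal Lf,-f\sin m\theta)$. The term containing $\mathsf H$ vanishes, because $f$ is $m$-fold with zero mean. The term containing $\ell a'$ is at least $\ell m\sigma\norm{f\sin m\theta}^2-C_\ell\sigma^2\norm f^2$. In the term containing $af'$, we integrate by parts against $\Re a$ and use $\norm{\Im a}_{C^1}\le C\sigma\vartheta$. Hence
\begin{equation}\label{E2}
\ell\norm{f\sin m\theta}^2\le C\sigma^{-2}\norm{\mathcal Lf}^2+C\norm f^2+C\vartheta\,\Vert|D|^{1/2}f\Vert^2 .
\end{equation}
Combining \eqref{Pf}, \eqref{E1} and \eqref{E2} yields
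\[
\ell\norm f^2\le C\norm f^2+C_\ell\sigma^2 .
\]
We fix $\ell\geq2C$. Then $\norm{r^\tau}_{H^\ell}\le C_\ell\sigma$, with a constant independent of $A$. Taking $A$ large proves \eqref{boot}, and also ensures that $\norm r_{H^\ell}\le\frac12As$.

\subsubsection*{Conclusion}
Define $\tau_0$ by $se^{m\tau_0}=\sigma_0$. Let $\tau_*$ be the supremum of those $\tau\le\tau_0$ up to which $r$ extends holomorphically with the bounds \eqref{boot}. Since $r$ is analytic, $\tau_*>0$. By monotone convergence, $r^{\tau_*}$ belongs to $H^\ell$, solves the equation and satisfies the second bound in \eqref{boot}. By \eqref{wind}, the corresponding function $a$ does not vanish. Lemma \ref{lem:ode} then extends $r$ beyond $\tau_*$, which forces $\tau_*=\tau_0$.

Along our sequence, $s\to0$ and $\tau_0\to\infty$. The functions $r^{\tau_0}$ are bounded by $A\sigma_0$ in $H^\ell$, and their Fourier coefficients of negative index tend to zero. A subsequence converges in $H^2$ to a solution $r^\infty$ of $F(\Omega_*,r^\infty)=0$ which has only positive frequencies and satisfies $\mathsf Pr^\infty=\sigma_0\mathbf c_1e^{\ii m\theta}$. Its first coefficient lies in $\ker M_m(\Omega_*)$, so it equals $\sigma_0\mathbf c_1$. By the uniqueness of \eqref{formal}, its coefficients are $\sigma_0^n\mathbf c_n$. The series \eqref{formal} therefore has a positive radius of convergence, which contradicts Proposition \ref{prop:div}.\qed

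\section{Endnote}
Neither the thickness ratio nor spectral collisions prevent the bifurcation of $m$-fold V-states from two discs. The only obstruction to a regular branch with constant areas arises when the linear wave rotates together with the fluid on the outer boundary. This happens for at most one value of $b_2$, and Theorem \ref{Thm:2} shows that the obstruction is then present for almost all parameters.

Two questions about this critical radius are not settled here. Theorem \ref{Thm:2} leaves out a null set of parameters, and we do not know whether that set is empty. The theorem also concerns only smooth boundaries, so it does not exclude an area-preserving curve of patches with limited regularity at their stagnation points.

\end{document}
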